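\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Binary Segmentation without Stopping:\\ Optimality Beyond Step Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary segmentation is the classical method for multiple change-point detection and the greedy rule by which CART grows a tree. It is widely regarded as statistically inferior to global and multiscale segmentation. We show that its stopping rule is to blame. If one keeps splitting insignificant intervals, and marks the ends and the split point of each significant one, the resulting estimator satisfies an oracle inequality for every signal, with the same single log-factor as exact penalized least squares. The noise may be dependent, and no spacing or balance condition is needed. The estimator attains the minimax rate for step functions, adapts to bounded variation and (piecewise) H\"older functions up to a log-factor, and finds every change-point above a constant multiple of the detection limit. We also determine what stopping costs. Over bounded variation classes the classical algorithm has squared risk of exact order $\sqrt{\log n/n}$. For jumps of fixed size, its consistency threshold for the spacing of change-points is $n^{5/6}$, which corrects the exponent $3/4$ in the literature.
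\end{abstract}

\noindent{\it MSC 2020 subject classifications:} 62G08, 62G20, 62G35.

\noindent{\it Key words and phrases:} Change-point regression, binary segmentation, CART, greedy algorithm, oracle inequality, model misspecification, unbalanced Haar basis.

\section{Introduction}\label{s:intro}

We consider $n\ge3$ observations from the regression model
\begin{equation}\label{eq:model}
y_i=\mu_i+\xi_i,\qquad i=1,\ldots,n,
\end{equation}
with an arbitrary unknown signal $\mu\in\R^n$. The noise is a sub-Gaussian vector with known scale $\sigma$, that is,
\[
\E e^{\ip{u}{\xi}}\le e^{\sigma^2\|u\|^2/2}\qquad\text{for all }u\in\R^n .
\]
This covers independent sub-Gaussian errors and stationary Gaussian errors with bounded spectral density.

Methods that fit a step function to such data fall into two groups. The first solves a global optimization problem, such as jump-penalized least squares \citep{BM01,BKLMW09} or the multiscale estimator SMUCE \citep{FMS14}. These methods are well understood even if $\mu$ is not a step function. In particular, \citet{LGM17} show that multiscale estimators come within a factor $\log n$ of an oracle that chooses the best change-points for the true signal.

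The second group is greedy. \emph{Binary segmentation} \citep{SK74,Vos81} splits the data at the best single change-point, recurses on both parts, and stops at any interval on which no split is significant. The same splitting rule grows a CART regression tree in one covariate \citep{BFOS84}. Its known consistency results need polynomially long segments \citep{Ven92,Fry14}, and it overlooks short segments inside long ones. The usual explanation is that one change-point is fitted where there are several. The usual remedy is to change the search, by looking at arcs \citep{OVLW04}, at random or seeded subintervals \citep{Fry14,BCF19,KBLM23}, or ahead in the recursion \citep{Fry26}.

Much less is known about the risk of greedy splitting beyond step functions. \citet{Don97} analyzes globally optimized dyadic trees. \citet{GN05} compare the pruned CART tree with the other subtrees of the same greedy tree, which leaves open whether any of them is good. \citet{XCT26} obtain pointwise rates for stopped CART under local H\"older conditions. Closest to our work, \citet{Fry07} thresholds the coefficients in the Haar basis of a top-down tree. His analysis requires all splits to be balanced, which the greedy rule does not guarantee. It gives the order $k\log^2n$ for signals with $k$ jumps, as do the standard bounds for Haar wavelets \citep{DJ94} and for tail-greedy merging \citep{Fry18}. Global optimization gives $k\log n$.

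We prove that the unrestricted greedy search is as good as global optimization, up to a constant. It is enough to continue the recursion through insignificant intervals and to use the threshold only for deciding which points to keep. With a universal threshold, the resulting estimator $\hat\mu$ satisfies
\[
\E\|\hat\mu-\mu\|^2\le C\min_{g\in\R^n}\bigl\{\|\mu-g\|^2+\sigma^2(\#J(g)+1)\log n\bigr\}
\]
for every $\mu$, where $J(g)$ is the set of jumps of $g$ (Theorem~\ref{th:oracle}). Hence it adapts to step functions and to approximation classes at the $L^2$-rates known for multiscale estimators (Theorem~\ref{th:adapt}). For every data set it also satisfies a multiscale constraint of the SMUCE type. Therefore it detects each change-point under a purely local condition of optimal order (Theorem~\ref{th:feature}).

We then quantify the loss caused by stopping. The classical algorithm misses the minimax rate over bounded variation classes by a power of $n$ (Theorem~\ref{th:stoprisk}). We also find the exact exponents at which it becomes consistent (Theorem~\ref{th:stopcons}). For jumps of fixed size it needs segments of length about $n^{5/6}$, whereas segments of length $C\log n$ can be recovered without stopping.

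Section~\ref{s:method} defines the estimators. Section~\ref{s:theory} contains the oracle inequality and the convergence rates, and Section~\ref{s:feature} treats feature detection. Section~\ref{s:stop} studies the classical stopping rule, and Section~\ref{s:concl} concludes. The longer proofs are in the appendix. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{Greedy change-point segmentation}\label{s:method}

An \emph{interval} is a set $(a,b]=\{a+1,\ldots,b\}$. An integer $t$ lies \emph{inside} it if $a<t<b$. For $x\in\R^n$ let $J(x)=\{t:x_t\ne x_{t+1}\}$, and for an interval $A$ write $x(A)=\sum_{i\in A}x_i$ and $\bar x_A=x(A)/|A|$. The \emph{contrast}, or CUSUM statistic, of adjacent intervals $A$ and $B$ is
\[
x[A|B]=\sqrt{\frac{|A||B|}{|A|+|B|}}\,(\bar x_A-\bar x_B)=\ip{x}{\psi_{A|B}},
\]
where $\psi_{A|B}$ is a unit vector with sum zero. We write $AB$ for $A\cup B$.

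\begin{definition}[Greedy tree]\label{df:tree}
Fix a threshold $\eta>0$. An interval $(a,b]$ is \emph{significant} if
\begin{equation}\label{eq:max}
\max_{a<t<b}\bigl|y[(a,t]\,|\,(t,b]]\bigr|>\eta .
\end{equation}
Singletons are insignificant. Starting from the root $(0,n]$, split every node into two adjacent intervals until only singletons remain. The tree is \emph{greedy} if each significant node is split at a maximizer in \eqref{eq:max}.
\end{definition}

\begin{remark}[Examples of greedy trees]
Insignificant nodes may be split by any rule. The main example splits \emph{every} node at a maximizer. This is the fully grown tree of binary segmentation and of CART, and it does not depend on $\eta$. One may instead split insignificant nodes in the middle. The tree then has depth at most $\lceil\log_2n\rceil+N$, where $N$ is the number of significant nodes, and costs $O(n(\log n+N))$ operations. All our results hold for both choices.
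\end{remark}

For a node $I$ with children $A$ and $B$, put $\psi_I=\psi_{A|B}$. These vectors and the normalized constant form an orthonormal basis of $\R^n$, an \emph{unbalanced Haar basis} \citep{GS97}.

\begin{definition}[Greedy segmentation estimator]\label{df:est}
Mark the two end-points and the split point of every significant node. Let $\hat J$ be the set of marked points other than $0$ and $n$. The estimator $\hat\mu$ equals the mean of $y$ on each segment of the partition defined by $\hat J$.
\end{definition}

End-points are marked because an insignificant split may have fallen on a true change. We also consider two relatives of $\hat\mu$. The first is the hard thresholding estimator
\[
\tilde\mu=\bar y_{(0,n]}\mathbf 1+\sum_{I\text{ significant}}\ip{y}{\psi_I}\psi_I .
\]
For the fully grown tree this is the unbalanced Haar estimator of \citet{Fry07} without the balance restriction. The second is \emph{classical binary segmentation}. It returns the split points of those significant nodes whose ancestors are all significant. We denote the corresponding fit by segment means by $\check\mu$.

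Let $\G_\lambda$ be the event that $|\xi(A)|\le\lambda\sqrt{|A|}$ and $|\xi[A|B]|\le\lambda$ for all intervals $A$ and all adjacent pairs $A,B$. At most $n^3$ unit vectors are involved, so
\begin{equation}\label{eq:good}
\PP(\G_\lambda^c)\le2n^3e^{-\lambda^2/(2\sigma^2)} .
\end{equation}
If $\eta\ge7\sigma\sqrt{\log n}$, then $\PP(\G_{\eta/2}^c)\le2n^{-3}$.

\section{Error analysis}\label{s:theory}

\subsection{Oracle properties}

Our main result makes no assumption on the signal.

\begin{theorem}[Oracle inequality]\label{th:oracle}
Assume model \eqref{eq:model} and let $\eta\ge7\sigma\sqrt{\log n}$. For every $\mu\in\R^n$ and every greedy tree the following hold.
\begin{itemize}
\item[\emph{(i)}] The estimator $\hat\mu$ satisfies
\[
\E\|\hat\mu-\mu\|^2\le C\min_{g\in\R^n}\bigl\{\|\mu-g\|^2+(\#J(g)+1)\eta^2\bigr\},
\]
and so does $\tilde\mu$.
\item[\emph{(ii)}] On $\G_{\eta/2}$, the number of significant nodes, and hence $\#\hat J$, is at most
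\[
C\min_{g\in\R^n}\bigl\{\|\mu-g\|^2/\eta^2+\#J(g)\log\log n\bigr\}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:oracle}.
\end{proof}

\begin{remark}
For independent $N(0,\sigma^2)$ errors, the least squares fit with the best fixed change-points has risk $\min_g\{\|\mu-g\|^2+(\#J(g)+1)\sigma^2\}$. With $\eta\asymp\sigma\sqrt{\log n}$, part (i) bounds the risk of $\hat\mu$ by $C\log n$ times this oracle risk, for every $\mu$ and $n$. This is the guarantee that \citet[Theorem 4]{LGM17} give asymptotically for multiscale estimators.
\end{remark}

\begin{remark}[Why greedy splitting works]
The proof does not bound the depth of the tree. Most splits on the way to a group of jumps only peel a constant piece off one end of the node. As long as the jumps are barely visible, the signal energy lost in all these splits together is $O(\eta^2)$, however many there are. Once the jumps are clearly visible, the greedy splits close in on them at a doubly exponential speed.
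\end{remark}

\subsection{Convergence rates and robustness to misspecification}

Let now $\mu_i$ be the average of a function $f$ over $[(i-1)/n,i/n)$, and let $\hat f_n$ be the step function with values $\hat\mu_i$ on these cells. Write $\Delta_k(f)$ for the $L^2$-distance from $f$ to the step functions with at most $k$ jumps. For $\gamma,L>0$ consider the approximation class
\[
\mathcal A^\gamma_L=\bigl\{f:\|f\|_{L^\infty}\le L\text{ and }\Delta_k(f)\le Lk^{-\gamma}\text{ for all }k\ge1\bigr\}.
\]

\begin{theorem}[Adaptation]\label{th:adapt}
Let $\eta=a\sigma\sqrt{\log n}$ with a fixed $a\ge7$.
\begin{itemize}
\item[\emph{(i)}] If $\#J(\mu)\le k$, then $\E\|\hat\mu-\mu\|^2\le Ca^2\sigma^2(k+1)\log n$.
\item[\emph{(ii)}] For all $\gamma,L>0$,
\[
\sup_{f\in\mathcal A^\gamma_L}\E\|\hat f_n-f\|_{L^2}^2=O\bigl((\log n/n)^{2\gamma/(2\gamma+1)}\bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
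For (i), take $g=\mu$ in Theorem~\ref{th:oracle}. For (ii), choose a step function $\phi$ with at most $k$ jumps, $\|\phi\|_{L^\infty}\le L$ and $\|f-\phi\|_{L^2}\le2Lk^{-\gamma}$. Its vector $g$ of cell averages has at most $2k$ jumps, and $\|\mu-g\|^2\le4nL^2k^{-2\gamma}$. The $L^2$-distance from $f$ to its own cell averages is at most $2Lk^{-\gamma}+L\sqrt{k/n}$. So the risk is at most $C\{L^2k^{-2\gamma}+k(\eta^2+L^2)/n\}$. Take $k=\lceil(n/\log n)^{1/(2\gamma+1)}\rceil$.
\end{proof}

\begin{example}
(i) \emph{Step functions.} For Gaussian errors, the minimax risk over vectors with at most $k\ge2$ jumps is of order $\sigma^2k\log(en/k)$ \citep{GHZ20}. So $\hat\mu$ attains the exact minimax rate, simultaneously for all $2\le k\le n^{1-\epsilon}$ with $\epsilon>0$ fixed. In particular the log-factor in Theorem~\ref{th:oracle} cannot be removed.

(ii) \emph{H\"older and bounded variation functions.} Bounded (piecewise) H\"older balls of order $\alpha\le1$ lie in $\mathcal A^\alpha_L$, and bounded variation balls lie in $\mathcal A^1_L$, for suitable $L$ \citep[Example 1]{LGM17}. We obtain the squared rates $(\log n/n)^{2\alpha/(2\alpha+1)}$ and $(\log n/n)^{2/3}$. They are minimax up to the log-factor and equal those of \citet{LGM17}.
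\end{example}

\section{Feature detection}\label{s:feature}

Multiscale estimators are defined by a constraint on the residuals over all subintervals of each segment. The greedy algorithm never imposes this constraint, but its output satisfies it.

\begin{theorem}\label{th:feature}
Consider any greedy tree with threshold $\eta$.
\begin{itemize}
\item[\emph{(i)}] For every $y\in\R^n$, every segment $G$ defined by $\hat J$ and every interval $A\subseteq G$,
\[
\Bigl|\sum_{i\in A}(y_i-\hat\mu_i)\Bigr|\le40\,\eta\sqrt{|A|}.
\]
\item[\emph{(ii)}] On $\G_{\eta/2}$, if $A,B$ are adjacent and $|\mu[A|B]|>58\eta$, then a point of $\hat J$ lies inside $AB$. At every significant node $I$, the contrasts $\ip{\mu}{\psi_I}$ and $\ip{y}{\psi_I}$ have the same sign.
\item[\emph{(iii)}] Let $C_1=2\cdot58^2$. Suppose that $\mu$ has a jump of size $\Delta$ at $\tau$ and is constant on more than $C_1\eta^2/\Delta^2$ indices on each side. Then, on $\G_{\eta/2}$, $\hat J$ has a point within distance $C_1\eta^2/\Delta^2$ of $\tau$.
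\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:feature}.
\end{proof}

\begin{remark}
Part (iii) places no condition on the rest of the signal. With $\eta\asymp\sigma\sqrt{\log n}$, its length requirement is within a constant factor of the detection limit for short segments \citep{CW13,WYR20}.
\end{remark}

The set $\hat J$ may contain several points per change. It can be thinned by applying the parsimony principle of \citet{FMS14} to these few candidates. Put $C_2=1/2+\sqrt{2C_1}$. Call a set of points \emph{feasible} if on each of its segments there is a constant $\nu$ with $|y(A)-\nu|A||\le C_2\eta\sqrt{|A|}$ for all subintervals $A$. Let $\hat J_0$ be a smallest feasible subset of $\hat J$. It exists by Theorem~\ref{th:feature}~(i).

\begin{corollary}\label{co:exact}
There is an absolute constant $C_3$ with the following property. Suppose that both segments next to each jump $\tau$ of $\mu$, of size $\Delta_\tau$, are longer than $2C_3\eta^2/\Delta_\tau^2$. Then, on $\G_{\eta/2}$, $\hat J_0$ consists of exactly one point within distance $C_3\eta^2/\Delta_\tau^2$ of each jump $\tau$.
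\end{corollary}

\begin{proof}
Take $C_3=2(\sqrt2C_2+1)^2\ge C_1$, and pick one point of $\hat J$ for each jump by Theorem~\ref{th:feature}~(iii). On each resulting segment, $\mu$ differs from a constant by a vector of squared norm at most $2C_1\eta^2$. These points therefore form a feasible set, and $\#\hat J_0\le\#J(\mu)$. Conversely, the proof of (ii) and (iii), with $C_2$ in place of $40$, shows that any feasible set has a point within $C_3\eta^2/\Delta_\tau^2$ of each $\tau$. These neighborhoods are disjoint.
\end{proof}

\section{The price of stopping}\label{s:stop}

\subsection{Convergence rate}

That classical binary segmentation can miss a short segment is well known \citep[see e.g.][]{OVLW04}. This effect determines its worst-case risk.

\begin{theorem}\label{th:stoprisk}
Let $\eta=a\sigma\sqrt{\log n}$ with $a\ge7$, and let $\mathrm{BV}_L=\{\mu:\sum_i|\mu_{i+1}-\mu_i|\le L\}$. For fixed $a,\sigma,L$ and all large $n$,
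\[
c\,\frac{L\eta}{\sqrt n}\le\sup_{\mu\in\mathrm{BV}_L}\frac1n\E\|\check\mu-\mu\|^2\le C\,\frac{L\eta}{\sqrt n}.
\]
The lower bound is attained by a signal with two jumps.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:stoprisk}.
\end{proof}

So, with the same tree and the same threshold, stopping changes the rate from at most $(\log n/n)^{2/3}$ to $(\log n/n)^{1/2}$.

\subsection{The consistency threshold}

Let $\mathcal F(\Delta,\delta)$ be the set of vectors whose segments all have length at least $\delta\in\mathbb N$ and whose jump sizes $\Delta_\tau$ are all at least $\Delta$. We say that classical binary segmentation \emph{succeeds} if its output consists of exactly one point within distance $\delta/4$ of each jump.

\begin{theorem}\label{th:stopcons}
\emph{(i)} Let $\mu\in\mathcal F(\Delta,\delta)$ and $\omega=96\sigma\sqrt{\log n}\,(n/\delta)^2$. If
\[
8\omega\le\eta<\frac{\Delta\delta}{4\sqrt n},
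\]
then with probability at least $1-2/n$ classical binary segmentation succeeds, and it locates each jump $\tau$ with error at most $\omega^2/\Delta_\tau^2$.

\emph{(ii)} Let the errors be independent $N(0,\sigma^2)$ with fixed $\sigma$. Let $\delta=\lfloor n^\Theta\rfloor$ and $\Delta=n^{-\varpi}$, where $\Theta<1$ and $0\le\varpi<\Theta-1/2$. If $3\Theta-\varpi<5/2$, there are signals in $\mathcal F(\Delta,\delta)$ with four jumps for which
\[
\PP\{\text{classical binary segmentation succeeds for some }\eta>0\}\to0 .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:stopcons}.
\end{proof}

\begin{remark}
The range of thresholds in (i) is nonempty for large $n$ when $3\Theta-\varpi>5/2$. Hence the line $3\Theta-\varpi=5/2$ is the exact boundary for consistency, even if the threshold is chosen by an oracle that sees the data. For $\varpi=0$ the critical spacing is $n^{5/6}$. \citet{Ven92} proved consistency for $\Theta>7/8$. Theorem~3.1 of \citet{Fry14} asserts it for $\Theta-\varpi/2>3/4$; the signals in (ii) are counterexamples for $\varpi=0$ and $3/4<\Theta<5/6$. Without stopping, Corollary~\ref{co:exact} needs only $\Theta>2\varpi$.
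\end{remark}

\section{Conclusion}\label{s:discuss}\label{s:concl}

In one dimension, greedy splitting matches the worst-case guarantees of global segmentation for estimation and detection, up to constants. The polynomial losses of classical binary segmentation come from its stopping rule, and we have found their exact orders.

We have not optimized the constants. We have also not settled whether cost-complexity pruning, the usual second stage of CART, is nearly optimal. A pruned tree must keep all ancestors of every node it keeps, so its risk depends on the depth of the greedy tree on pure noise. Our estimators avoid this quantity, and its order remains open.

\appendix
\section{Proofs}

We use two elementary facts. First, for adjacent intervals $A,B$ in either order,
\begin{equation}\label{eq:means}
\sqrt{|A|}\,|\bar x_A-\bar x_{AB}|\le|x[A|B]|\le\sqrt{|A|}\,|\bar x_A-\bar x_B| .
\end{equation}
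Second, if $t$ lies inside $I=(a,b]$, then
\begin{equation}\label{eq:cusum}
x[(a,t]\,|\,(t,b]]=\sqrt{\frac{b-a}{(t-a)(b-t)}}\sum_{a<i\le t}(x_i-\bar x_I).
\end{equation}
The fact that a split is a maximizer will mostly be used through the next lemma.

\begin{lemma}\label{lm:three}
Let $A,B,D$ be consecutive intervals, read from left to right or from right to left. If $|y[A|BD]|\ge|y[AB|D]|$, then $|y[B|D]|\le|y[A|B]|$.
\end{lemma}

\begin{proof}
The pairs $(\psi_{A|BD},\psi_{B|D})$ and $(\psi_{AB|D},\psi_{A|B})$ are orthonormal bases of the same plane. Hence $y[A|BD]^2+y[B|D]^2=y[AB|D]^2+y[A|B]^2$.
\end{proof}

\subsection{The structure of greedy trees}

Fix $g$ with $k$ jumps and put $e=\mu-g$. With $S_t=\xi_1+\cdots+\xi_t$ for $0\le t\le n$, define
\[
Z=32\sum_{\tau\in J(g)}\sum_{l=0}^{\lceil\log_2n\rceil}2^{-l}\max_{|t-\tau|\le2^l}(S_t-S_\tau)^2 .
\]
A \emph{run} is a sequence of nodes in which each is a child of the one before. Sums over nodes exclude singletons.

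\begin{proposition}\label{pp:structure}
On $\G_{\eta/2}$, every greedy tree has a set $\LL$ of significant nodes with the following properties.
\begin{itemize}
\item[\emph{(a)}] $\sum_{I\notin\LL}\min\{\ip{\mu}{\psi_I}^2,\eta^2\}\le C(\|e\|^2+k\eta^2)$.
\item[\emph{(b)}] Each $I\in\LL$ has a jump of $g$ inside it and a child $P_I$ with none inside, and $\sum_{I\in\LL}\xi(P_I)^2/|P_I|\le Z$.
\item[\emph{(c)}] $\LL$ is a disjoint union of at most $4k$ runs, each of length at most $C\log\log n$.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof, ``jump'' means jump of $g$. The nodes with no jump inside have $\ip{\mu}{\psi_I}=\ip{e}{\psi_I}$, so together they contribute at most $\|e\|^2$ to (a). We may thus assume $k\ge1$.

\medskip\noindent
1) \emph{Chains.} Consider a node with first jump $\tau$, last jump $\tau'\ge\tau$ and split point $t$. It is a \emph{left peel} if $t<\tau$, a \emph{right peel} if $t>\tau'$, and \emph{dividing} otherwise. A dividing node either splits at a jump or separates its jumps into two nonempty groups. By induction there are at most $2k-1$ dividing nodes, and they contribute at most $2k\eta^2$ to (a).

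A peel has one child with no jump inside, its \emph{piece}. Its other child contains the same jumps as the peel. So the nodes containing jumps fall into at most $2k-1$ \emph{chains} $I_0\supset\cdots\supset I_q$. In each chain, $I_0,\ldots,I_{q-1}$ are peels with pieces $P_0,\ldots,P_{q-1}$, and $I_q$ is dividing. Fix a chain and write
\[
I_i=L_i\cup M\cup R_i,\qquad M=(\tau,\tau'],\qquad m_i=|I_i| .
\]
The \emph{flanks} $L_i$ and $R_i$ to the left and right of $M$ are nonempty, while $M$ may be empty.

\medskip\noindent
2) \emph{Reduction to three levels.} Let $h$ be the vector on $I_0$ that equals the mean of $\mu$ on each of $L_0$, $M$ and $R_0$. Let $\Pi$ be the projection onto the vectors on $I_0$ that are constant on each of the \emph{atoms} $P_0,\ldots,P_{q-1},L_q,M,R_q$. Put $\mathcal E=\|\Pi\mu-h\|^2$. Since $g$ is constant on $L_0$ and on $R_0$,
\[
\mathcal E=\sum_{\text{left peels }i}e[P_i|L_{i+1}]^2+\sum_{\text{right peels }i}e[R_{i+1}|P_i]^2 .
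\]
The nodes with a given jump $\tau$ inside are nested. Hence the vectors $\psi_{P_i|L_{i+1}}$, taken over the left peels of all chains with first jump $\tau$, are orthonormal. They are supported on the segment of $g$ that ends at $\tau$, so the vectors belonging to different $\tau$ are orthogonal too. The same holds on the right, and Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{\text{chains}}\mathcal E\le2\|e\|^2 .
\end{equation}
Put $\rho=\eta+\sqrt{\mathcal E}$. If $A,B$ are adjacent intervals that are unions of atoms, then
\begin{equation}\label{eq:close}
|y[A|B]-h[A|B]|\le\rho .
\end{equation}

Let $\alpha$ and $\beta$ be the values of $h$ on $L_0$ and $R_0$, and put
\[
u_i=\sum_{j\in I_i}(h_j-\alpha),\qquad u_i'=\sum_{j\in I_i}(h_j-\beta).
\]
A left peel leaves $u_i$ unchanged, and a right peel leaves $u_i'$ unchanged. If $P$ consists of the first $p\le|L_i|$ indices of $I_i$, then
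\begin{equation}\label{eq:peel}
h[P\,|\,I_i\setminus P]^2=\frac{u_i^2\,p}{m_i(m_i-p)}=u_i^2\Bigl(\frac1{m_i-p}-\frac1{m_i}\Bigr).
\end{equation}
The same formula holds on the right with $u_i'$. It is increasing in $p$, so
\[
|\ip{h}{\psi_{I_i}}|\le v_i:=\max\bigl\{|h[L_i\,|\,I_i\setminus L_i]|,\ |h[I_i\setminus R_i\,|\,R_i]|\bigr\}.
\]
Call an index $i<q$ \emph{quiet} if $v_i\le26\rho$, and \emph{loud} otherwise.

\medskip\noindent
3) \emph{Quiet stretches carry little energy.} Let $V(I)=\sum_{j\in I}(h_j-\bar h_I)^2$. Since $h$ is constant on each piece, $\ip{h}{\psi_{I_i}}^2=V(I_i)-V(I_{i+1})$. Call an index $j<q$ \emph{wide} if $\max\{|L_j|,|R_j|\}>|M|$, and \emph{narrow} otherwise. The wide indices come first.

Let $i\le j$ with $j$ wide. By symmetry assume $|R_j|\ge m_j/3$, and put $I^*=L_j\cup M\cup R_i$. By \eqref{eq:peel},
\[
V(I_i)-V(I^*)\le v_i^2,\qquad V(I^*)-V(I_j)\le\frac{(u_j')^2}{m_j}\le2v_j^2 .
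\]
Therefore $\sum_{l=i}^j\ip{h}{\psi_{I_l}}^2\le v_i^2+3v_j^2$.

Now let $j$ be narrow. The two unit vectors that define $v_j$ have inner product
\[
\sqrt{\frac{|L_j||R_j|}{(|L_j|+|M|)(|M|+|R_j|)}}\le\frac12 ,
\]
and their span contains the restriction of $h-\bar h_{I_j}$ to $I_j$. Therefore $\sum_{l=j}^{q-1}\ip{h}{\psi_{I_l}}^2\le V(I_j)\le4v_j^2$.

Let $Q$ consist of all indices from the first to the last quiet wide index, together with all indices from the first quiet narrow index to $q-1$. Either range may be empty. The two bounds give $\sum_{i\in Q}\ip{h}{\psi_{I_i}}^2\le C\rho^2$. The vectors $\psi_{I_i}$, $i<q$, are orthonormal and lie in the range of $\Pi$, so
\[
\sum_{i\in Q}\ip{\mu}{\psi_{I_i}}^2\le C\rho^2+2\mathcal E\le C(\eta^2+\mathcal E).
\]
The indices $i<q$ outside $Q$ are loud and form at most two runs. Let $\LL$ be the set of the corresponding nodes over all chains. Then (a) follows from \eqref{eq:bessel}, and $\LL$ consists of at most $4k$ runs.

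\medskip\noindent
4) \emph{Loud peels.} Let $i$ be loud. By \eqref{eq:close}, the largest contrast of $y$ in $I_i$ exceeds $25\rho>\eta$. So $I_i$ is significant, it is split at a maximizer, and $|\ip{h}{\psi_{I_i}}|>24\rho$.

Suppose that $I_i$ is a left peel; the other case is symmetric. Its split is at least as good as the split at $\tau$. Lemma~\ref{lm:three} with $A=P_i$, $B=L_{i+1}$ and $D=M\cup R_i$ gives $|y[B|D]|\le|y[A|B]|$. Since $h[A|B]=0$, two applications of \eqref{eq:close} yield
\begin{equation}\label{eq:after}
|h[L_{i+1}\,|\,I_{i+1}\setminus L_{i+1}]|\le2\rho .
\end{equation}
By \eqref{eq:peel} and \eqref{eq:after}, a further left peel would have $|\ip{h}{\psi_{I_{i+1}}}|\le2\rho$. So \emph{consecutive loud peels are on opposite sides}.

Put $\kappa=4\rho^2$ and $p_i=|P_i|$. Let $\ell_i$ be the length of the flank that remains on the peeled side. Let $U_i$ be $u_i$ for a left peel and $u_i'$ for a right peel. By \eqref{eq:peel} and \eqref{eq:after}, every loud index satisfies
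\begin{equation}\label{eq:loud}
U_i^2\,p_i>144\,\kappa\,m_im_{i+1},\qquad U_i^2\,\ell_i\le\kappa\,m_{i+1}^2 .
\end{equation}
In particular $\ell_i<p_i$, so a loud peel removes more than half of its flank.

For a loud left peel put $l=\lceil\log_2|L_i|\rceil$. Then $2^l\le4p_i$, and both ends of $P_i$ lie within $2^l$ of $\tau$. Hence
\[
\frac{\xi(P_i)^2}{|P_i|}\le16\cdot2^{-l}\max_{|t-\tau|\le2^l}(S_t-S_\tau)^2 .
\]
Every later left flank of $\tau$, in this or a later chain, has length at most $|L_i|/2$. So each pair $(\tau,l)$ occurs at most once on the left, and likewise at most once on the right. This proves (b).

\medskip\noindent
5) \emph{Runs of loud peels are short.} Put $d=|\beta-\alpha|$, so that $|u_i-u_i'|=m_id$. Each peel fixes one of $u_i,u_i'$ and moves the other towards it. Hence $H=u_q$ lies between $u_i$ and $u_i'$ for every $i$. As $U_i\in\{u_{i+1},u_{i+1}'\}$, we get $|U_i-H|\le m_{i+1}d$. Consider a run of loud indices. Call $i$ \emph{early} if $m_{i+1}d>|H|/2$, and \emph{late} otherwise. The early indices come first. If $j$ and $j+2$ belong to the run, they peel the same side, so $p_{j+2}\le\ell_j$.

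An early index has $|U_i|\le3m_{i+1}d$, so \eqref{eq:loud} gives $d^2p_i>16\kappa$. If $i$ and $i+1$ belong to the run, then $\{U_i,U_{i+1}\}=\{u_{i+1},u_{i+1}'\}$. Hence some $j\in\{i,i+1\}$ has $|U_j|\ge m_{i+1}d/2\ge m_{j+1}d/2$, and \eqref{eq:loud} gives $d^2\ell_j\le4\kappa$. Thus $j+2$ cannot be an early index of the run. So the run has at most three early indices.

A late index has $|H|/2\le|U_i|\le3|H|/2$. With $X_i=H^2/(\kappa m_i)$, \eqref{eq:loud} gives
\begin{equation}\label{eq:late}
X_{i+1}\,\frac{p_i}{m_i}>64,\qquad\ell_i\le\frac{4m_{i+1}}{X_{i+1}} .
\end{equation}
In particular $X_{i+1}>64$. If $i$ and $i+1$ are late indices of the run, then $m_{i+2}=|M|+\ell_i+\ell_{i+1}$, and so
\[
m_{i+2}\le2|M|+8m_{i+1}/X_{i+1}.
\]
As long as $m_{i+2}>4|M|$, this implies $m_{i+2}\le16m_{i+1}/X_{i+1}$, that is,
\[
X_{i+2}/16\ge(X_{i+1}/16)^2 .
\]
Since $X_j/X_i=m_i/m_j\le n$, this can happen at most $\log_2(1+\log_2n)$ times in a row.

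Finally, suppose that $i$ and $i+2$ are late indices of the run and $m_{i+1}\le4|M|$. All nodes of the chain have length at least $|M|$, so \eqref{eq:late} gives
\[
64<X_{i+3}\frac{\ell_i}{m_{i+2}}\le\frac{4m_{i+1}^2}{m_{i+2}m_{i+3}}\le64 ,
\]
a contradiction. So the run ends within two steps after the node length has dropped to $4|M|$. This proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{th:oracle}}\label{app:oracle}

Fix $g$ with $k$ jumps, and let $\mathcal S$ be the set of significant nodes. Put $K=\|\mu-g\|^2+k\eta^2$.

\medskip\noindent
a) \emph{Good noise case.} Assume $\G_{\eta/2}$. Then $|\ip{\mu}{\psi_I}|>\eta/2$ for $I\in\mathcal S$, and $|\ip{\mu}{\psi_I}|\le3\eta/2$ for $I\notin\mathcal S$. By Proposition~\ref{pp:structure}~(a),
\[
\sum_{I\notin\mathcal S}\ip{\mu}{\psi_I}^2\le CK,\qquad N_0:=\#(\mathcal S\setminus\LL)\le CK/\eta^2 .
\]
Together with Proposition~\ref{pp:structure}~(c), this proves part (ii).

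Let $\hat\Pi$ be the projection onto the vectors that are constant on the segments $G$ defined by $\hat J$. Its range contains the constants and all $\psi_I$ with $I\in\mathcal S$. Hence the squared losses of both $\hat\mu$ and $\tilde\mu$ are at most
\[
\sum_{I\notin\mathcal S}\ip{\mu}{\psi_I}^2+\|\hat\Pi\xi\|^2,\qquad\text{where}\quad\|\hat\Pi\xi\|^2=\sum_G\frac{\xi(G)^2}{|G|}.
\]

A run of $r$ nodes marks at most $r+2$ points. So there are at most $1+3N_0+\#\LL+8k$ segments. The pieces $P_I$, $I\in\LL$, are disjoint and have marked ends. Such a piece is a segment unless it contains a significant node, and that node would lie in $\mathcal S\setminus\LL$. So at least $\#\LL-N_0$ segments are pieces $P_I$. By Proposition~\ref{pp:structure}~(b), they contribute at most $Z$ to $\|\hat\Pi\xi\|^2$. There are at most $1+4N_0+8k$ other segments, and each contributes at most $\eta^2/4$. Altogether the loss is at most $C(K+\eta^2)+Z$.

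\medskip\noindent
b) \emph{Expectation.} Let $|t-\tau|\le2^l$ and expand $|t-\tau|$ in binary. This writes $S_t-S_\tau$, up to sign, as a sum of at most one block sum of length $2^{l-j}$ for each $j=0,\ldots,l$. The block of length $2^{l-j}$ is one of at most $2^{j+1}$ fixed blocks. The sub-Gaussian maximal inequality and Minkowski's inequality give
\[
\Bigl(\E\max_{|t-\tau|\le2^l}(S_t-S_\tau)^2\Bigr)^{1/2}\le C\sigma\sum_{j=0}^l2^{(l-j)/2}\sqrt{j+2}\le C\sigma2^{l/2}.
\]
Thus $\E Z\le C\sigma^2k\log n\le Ck\eta^2$.

For every $y$ we have $\|y-\hat\mu\|^2\le\|y-\tilde\mu\|^2\le n\eta^2$. So both losses are always at most $2n\eta^2+2\|\xi\|^2$. Since $\PP(\G_{\eta/2}^c)\le2n^{-3}$ and $\E\|\xi\|^4\le Cn^2\sigma^4$, the Cauchy--Schwarz inequality bounds the contribution of $\G_{\eta/2}^c$ by $C\eta^2$. Minimizing over $g$ proves part (i). \qed

\subsection{Proof of Theorem~\ref{th:feature}}\label{app:feature}

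\emph{Part} (i). Let $N$ be an insignificant node. By \eqref{eq:means} and \eqref{eq:cusum},
\begin{align}
|\bar y_A-\bar y_N|&\le\eta/\sqrt{|A|}&&\text{for every initial or final interval $A$ of $N$,}\label{eq:prefix}\\
|\bar y_A-\bar y_N|&\le\eta\sqrt{|N|}/|A|&&\text{for every interval $A\subseteq N$.}\label{eq:sub}
\end{align}
We may assume $|G|\ge2$. Let $N_*$ be the smallest node containing $G$. Its split point lies inside $G$, and each of its proper descendants that meets $G$ has an end-point inside $G$. No point inside $G$ is marked, so all these nodes are insignificant.

Let $N$ be one of them. Group the nodes on the path from $N_*$ to $N$ into classes according to the integer $l$ with $2^l\le\text{length}<2^{l+1}$. By \eqref{eq:prefix}, the step that enters class $l$ changes the mean of $y$ by at most $\eta2^{-l/2}$. By \eqref{eq:sub}, all steps within class $l$ together change it by at most $\sqrt2\,\eta2^{-l/2}$. Summing over $l\ge\lfloor\log_2|N|\rfloor$ gives
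\[
|\bar y_N-\bar y_{N_*}|\le12\eta/\sqrt{|N|}.
\]
With \eqref{eq:prefix}, we get $|\bar y_A-\bar y_{N_*}|\le13\eta/\sqrt{|A|}$ for each initial or final interval $A$ of $N$.

Any interval $A\subseteq G$ is a singleton or the union of two such intervals, namely its intersections with the children of the smallest node containing it. Hence $|\bar y_A-\bar y_{N_*}|\le19\eta/\sqrt{|A|}$. Applying this to $A$ and to $G$ proves (i).

\emph{Part} (ii). If no point of $\hat J$ lies inside $AB$, then (i) gives $|y[A|B]|\le40\sqrt2\,\eta$, and so $|\mu[A|B]|\le58\eta$. The second claim follows from $|\ip{y}{\psi_I}|>\eta$ and $|\ip{\xi}{\psi_I}|\le\eta/2$.

\emph{Part} (iii). Put $r=\lfloor C_1\eta^2/\Delta^2\rfloor+1$, $A=(\tau-r,\tau]$ and $B=(\tau,\tau+r]$. Then $|\mu[A|B]|=\Delta\sqrt{r/2}>58\eta$, and (ii) applies. \qed

\subsection{Proof of Theorem~\ref{th:stoprisk}}\label{app:stoprisk}

\emph{Lower bound.} Let $\mu$ equal $L/2$ on $w=\lfloor\eta\sqrt n/(3L)\rfloor$ consecutive indices in the middle third of $(0,n]$, and zero elsewhere. By \eqref{eq:cusum}, all contrasts of $\mu$ at the root are at most $3Lw/(2\sqrt n)\le\eta/2$ in absolute value. On $\G_{\eta/2}$ the root is therefore insignificant and $\check\mu$ is constant. The loss is then at least $(L^2/4)\,w(1-w/n)\ge cL\eta\sqrt n$.

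\emph{Upper bound.} Assume $\G_{\eta/2}$. Each segment $G$ of $\check\mu$ is insignificant. By \eqref{eq:cusum}, the partial sums of $\mu-\bar\mu_G$ over $G$ are at most $\eta\sqrt n$ in absolute value. Summation by parts bounds $\sum_{i\in G}(\mu_i-\bar\mu_G)^2$ by $\eta\sqrt n$ times the variation of $\mu$ in $G$. The total squared bias is thus at most $L\eta\sqrt n$.

The noise contributes at most $\eta^2/4$ per segment. There is a $g$ with at most $k=\lceil n^{1/3}\rceil$ jumps and $\|\mu-g\|_\infty\le L/k$. By Theorem~\ref{th:oracle}~(ii), the noise term is $O(n^{1/3}\eta^2\log\log n)=o(\sqrt n)$. On $\G_{\eta/2}^c$ the loss is at most $nL^2+\|\xi\|^2$, whose contribution is negligible as before. \qed

\subsection{Proof of Theorem~\ref{th:stopcons}}\label{app:stopcons}

Put $\lambda=3\sigma\sqrt{\log n}$. We work on $\G_\lambda$, which has probability at least $1-2/n$ by \eqref{eq:good}.

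\medskip\noindent
\emph{Part} (i). Here $\omega=32\lambda n^2/\delta^2$. Say that $t$ \emph{matches} the jump $\tau$ if $\Delta_\tau\sqrt{|t-\tau|}\le\omega$. Since $\omega\le\Delta\delta/(32\sqrt n)$, this implies $|t-\tau|\le\delta/4$.

Consider a node $I=(a,b]$ whose end-points are $0$, $n$ or points matching distinct jumps. Call the other jumps inside $I$ \emph{open}. They are at distance at least $3\delta/4$ from $a$ and $b$. A matched jump may also lie inside $I$. It then cuts off an \emph{end piece} of length at most $\delta/4$, on which $\mu$ differs from the neighboring level by a vector of norm at most $\omega$. By induction it suffices to show that $I$ is insignificant if it has no open jump, and that otherwise it is significant and its split point matches an open jump.

If there is no open jump, all contrasts of $y$ in $I$ are at most $\sqrt2\,\omega+\lambda\le\eta$.

Otherwise let $\tau_*$ be an open jump of the largest size $\Delta_*$, and put $r=\lceil3\delta/4\rceil$. The partial sums $F(t)=\sum_{a<i\le t}(\mu_i-\bar\mu_I)$ satisfy
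\[
|F(\tau_*+r)-2F(\tau_*)+F(\tau_*-r)|=\Delta_*r .
\]
So $\max|F|\ge\Delta_*r/4$. By \eqref{eq:cusum}, the largest contrast $\theta$ of $y$ in $I$ satisfies
\begin{equation}\label{eq:theta}
\theta\ge\frac{3\Delta_*\delta}{8\sqrt n}-\lambda\ge\frac{\Delta_*\delta}{4\sqrt n}>\eta\ge8\omega .
\end{equation}
Let $t$ be the split point. If $t$ is an open jump we are done. Up to symmetry, two cases remain.

\emph{Case 1: $t$ lies to the left of the first open jump $\tau$.} Put $A=(a,t]$, $B=(t,\tau]$ and $D=(\tau,b]$. Lemma~\ref{lm:three} and \eqref{eq:means} give $|\bar y_B-\bar y_{BD}|\le|\bar y_A-\bar y_B|$. Hence
\[
\theta\le\sqrt{|A|}\,|\bar y_A-\bar y_{BD}|\le2\sqrt{|A|}\,|\bar y_A-\bar y_B| .
\]
On $AB$ the signal is constant apart from a possible end piece. If $B$ met the end piece, then $|A|\le|B|$ and so $\theta\le4(\lambda+\omega)\le8\omega$, contradicting \eqref{eq:theta}. Therefore
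\[
\theta\le2(\lambda+\omega)+2\lambda\sqrt{|A|/|B|}\le\theta/2+2\lambda\sqrt{n/|B|}.
\]
By \eqref{eq:theta}, $\Delta_*\sqrt{|B|}\le16\lambda n/\delta\le\omega$. So $t$ matches $\tau$.

\emph{Case 2: $t$ lies between consecutive open jumps $\tau<\tau'$.} Put $B=(\tau,t]$ and $B'=(t,\tau']$. After a shift and a change of sign, the mean of $y$ is $0$ on $(a,t]$ and $z>0$ on $(t,b]$. Note that $\theta\le z\sqrt n/2$.

The split at $t$ is at least as good as the split at $\tau$. So Lemma~\ref{lm:three}, read from right to left, gives $|y[(a,\tau]\,|\,B]|\le|y[B\,|\,(t,b]]|$. With \eqref{eq:means} this yields
\[
|\bar y_B|\le\varsigma\,|\bar y_B-z|,\qquad\varsigma=\sqrt{1-|B|/n}.
\]
It follows that
\[
\bar y_B\le\frac{\varsigma z}{1+\varsigma}\le\frac z2-\frac{z|B|}{8n}.
\]
In the same way, $\bar y_{B'}\ge z/2+z|B'|/(8n)$. Since $\mu$ is constant on $BB'$ and $|BB'|\ge\delta$,
\[
\frac{z\delta}{8n}\le\bar y_{B'}-\bar y_B\le\frac{2\lambda}{\sqrt{\min\{|B|,|B'|\}}} .
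\]
Using $z\ge2\theta/\sqrt n$ and \eqref{eq:theta}, we obtain $\Delta_*\sqrt{\min\{|B|,|B'|\}}\le32\lambda n^2/\delta^2=\omega$. So $t$ matches $\tau$ or $\tau'$.

\medskip\noindent
\emph{Part} (ii). Let $\tau_j=\lfloor n/2\rfloor+(j-2)\delta$ for $j=1,\ldots,4$. Let $\mu$ equal $\Delta$ on $(\tau_1,\tau_2]$, $-\Delta$ on $(\tau_3,\tau_4]$, and zero elsewhere. Put $s=\Delta\delta/\sqrt n$, so that $s/\lambda\to\infty$. Choose
\[
0<\epsilon<\min\{5/2-3\Theta+\varpi,\ (1-\Theta)/2\},\qquad x_0=n^\epsilon\delta^2/n,\qquad x_1=n^\epsilon x_0 .
\]
Then $x_0\to\infty$ and $x_1=o(\delta)$.

The contrast of $y$ at the root is
\[
Y(t)=b_t\bigl(F(t)+W(t)\bigr),\qquad b_t=\sqrt{\frac n{t(n-t)}},
\]
where $F(t)=\mu((0,t])$ and $W(t)=S_t-tS_n/n$. We have $0\le F\le\Delta\delta$, with $F=\Delta\delta$ on $[\tau_2,\tau_3]$, and $F$ vanishes outside $[\tau_1,\tau_4]$. Also $|b_tW(t)|\le\lambda$. Hence $\max|Y|=(2+o(1))s$, while $|Y|=o(s)$ within distance $x_0$ of $\tau_1$ and $\tau_4$.

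For $|t-\tau_2|\le x_1$ we have $b_t/b_{\tau_2}=1+O(\delta x_1/n^2)$. In this range $Y(t)>0$, and
\[
\frac{Y(t)}{b_{\tau_2}}=F(t)+W(\tau_2)+(S_t-S_{\tau_2})+O\Bigl(\frac{\Delta\delta^2x_1}{n^2}+\frac{\lambda x_1}{\sqrt n}\Bigr).
\]
By the choice of $\epsilon$, the remainder is $o(\sqrt{x_1})$. The maximum of $S_t-S_{\tau_2}$ over $|t-\tau_2|\le x_0$ is $O_{\PP}(\sqrt{x_0})=o_{\PP}(\sqrt{x_1})$. Its maximum over $\tau_2\le t\le\tau_2+x_1$, where $F$ is largest, converges in law to $|N(0,1)|$ after division by $\sigma\sqrt{x_1}$. So, with probability tending to one, $|Y|$ is not maximized within distance $x_0$ of $\tau_2$. The same argument applies at $\tau_3$. Thus, with probability tending to one, $\max|Y|\le3s$ and the first split point $t$ is farther than $x_0$ from all four jumps.

On this event, suppose that the algorithm succeeds with some threshold $\eta$. The root must be significant, so $\eta<3s$. The point $t$ belongs to the output, so $x_0<|t-\tau|\le\delta/4$ for some jump $\tau$. Let $G$ be the output segment with $\tau$ inside. It has $t$ as an end-point and is insignificant.

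Split $G$ at $\tau$. On the part next to $t$ the signal is constant. The other part has length at least $3\delta/4$, and it extends at most $\delta/4$ beyond the next jump. So the means of $\mu$ on the two parts differ by at least $\Delta/2$. The corresponding contrast of $y$ is, in absolute value, at least
\[
\frac\Delta2\sqrt{\frac{x_0}2}-\lambda=\frac{n^{\epsilon/2}s}{2\sqrt2}-\lambda>3s>\eta
\]
for large $n$. This contradicts the insignificance of $G$. \qed

\begin{thebibliography}{99}

\bibitem[Baranowski et~al.(2019)]{BCF19}
Baranowski, R., Chen, Y. and Fryzlewicz, P. (2019). Narrowest-over-threshold detection of multiple change points and change-point-like features. \emph{J. R. Stat. Soc. B} 81, 649--672.

\bibitem[Birg\'e and Massart(2001)]{BM01}
Birg\'e, L. and Massart, P. (2001). Gaussian model selection. \emph{J. Eur. Math. Soc.} 3, 203--268.

\bibitem[Boysen et~al.(2009)]{BKLMW09}
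Boysen, L., Kempe, A., Liebscher, V., Munk, A. and Wittich, O. (2009). Consistencies and rates of convergence of jump-penalized least squares estimators. \emph{Ann. Statist.} 37, 157--183.

\bibitem[Breiman et~al.(1984)]{BFOS84}
Breiman, L., Friedman, J., Olshen, R. and Stone, C. (1984). \emph{Classification and Regression Trees}. Wadsworth.

\bibitem[Chan and Walther(2013)]{CW13}
Chan, H.~P. and Walther, G. (2013). Detection with the scan and the average likelihood ratio. \emph{Statist. Sinica} 23, 409--428.

\bibitem[Donoho(1997)]{Don97}
Donoho, D.~L. (1997). CART and best-ortho-basis: a connection. \emph{Ann. Statist.} 25, 1870--1911.

\bibitem[Donoho and Johnstone(1994)]{DJ94}
Donoho, D.~L. and Johnstone, I.~M. (1994). Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika} 81, 425--455.

\bibitem[Frick et~al.(2014)]{FMS14}
Frick, K., Munk, A. and Sieling, H. (2014). Multiscale change point inference. \emph{J. R. Stat. Soc. B} 76, 495--580.

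\bibitem[Fryzlewicz(2007)]{Fry07}
Fryzlewicz, P. (2007). Unbalanced Haar technique for nonparametric function estimation. \emph{J. Amer. Statist. Assoc.} 102, 1318--1327.

\bibitem[Fryzlewicz(2014)]{Fry14}
Fryzlewicz, P. (2014). Wild binary segmentation for multiple change-point detection. \emph{Ann. Statist.} 42, 2243--2281.

\bibitem[Fryzlewicz(2018)]{Fry18}
Fryzlewicz, P. (2018). Tail-greedy bottom-up data decompositions and fast multiple change-point detection. \emph{Ann. Statist.} 46, 3390--3421.

\bibitem[Fryzlewicz(2026)]{Fry26}
Fryzlewicz, P. (2026). LABS: Extending the scope of binary segmentation via a look-ahead device. arXiv:2608.21122.

\bibitem[Gao et~al.(2020)]{GHZ20}
Gao, C., Han, F. and Zhang, C.-H. (2020). On estimation of isotonic piecewise constant signals. \emph{Ann. Statist.} 48, 629--654.

\bibitem[Gey and N\'ed\'elec(2005)]{GN05}
Gey, S. and N\'ed\'elec, E. (2005). Model selection for CART regression trees. \emph{IEEE Trans. Inform. Theory} 51, 658--670.

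\bibitem[Girardi and Sweldens(1997)]{GS97}
Girardi, M. and Sweldens, W. (1997). A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces. \emph{J. Fourier Anal. Appl.} 3, 457--474.

\bibitem[Kov\'acs et~al.(2023)]{KBLM23}
Kov\'acs, S., B\"uhlmann, P., Li, H. and Munk, A. (2023). Seeded binary segmentation: a general methodology for fast and optimal changepoint detection. \emph{Biometrika} 110, 249--256.

\bibitem[Li et~al.(2017)]{LGM17}
Li, H., Guo, Q. and Munk, A. (2017). Multiscale change-point segmentation: beyond step functions. arXiv:1708.03942.

\bibitem[Olshen et~al.(2004)]{OVLW04}
Olshen, A.~B., Venkatraman, E.~S., Lucito, R. and Wigler, M. (2004). Circular binary segmentation for the analysis of array-based DNA copy number data. \emph{Biostatistics} 5, 557--572.

\bibitem[Scott and Knott(1974)]{SK74}
Scott, A.~J. and Knott, M. (1974). A cluster analysis method for grouping means in the analysis of variance. \emph{Biometrics} 30, 507--512.

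\bibitem[Venkatraman(1992)]{Ven92}
Venkatraman, E.~S. (1992). \emph{Consistency Results in Multiple Change-Point Problems}. Ph.D. thesis, Stanford University.

\bibitem[Vostrikova(1981)]{Vos81}
Vostrikova, L. (1981). Detecting ``disorder'' in multidimensional random processes. \emph{Soviet Math. Dokl.} 24, 55--59.

\bibitem[Wang et~al.(2020)]{WYR20}
Wang, D., Yu, Y. and Rinaldo, A. (2020). Univariate mean change point detection: penalization, CUSUM and optimality. \emph{Electron. J. Stat.} 14, 1917--1961.

\bibitem[Xu et~al.(2026)]{XCT26}
Xu, Z., Cai, Y. and Tan, Y.~S. (2026). On stopping rules and spatial adaptation for CART. arXiv:2608.15649.

\end{thebibliography}

\end{document}
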